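\documentclass[11pt,fleqn]{article}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Green's Chern classes via elementary modifications}
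\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosgood proved that, on a compact complex manifold, the Chern classes that simplicial Chern--Weil theory attaches to a coherent analytic sheaf agree with those of every other construction.
We give a short direct proof, which takes a single Green resolution apart by elementary modifications.
It uses no uniqueness theorem and no Riemann--Roch formula, and it does not require knowing that Green's classes are independent of the resolution or additive on coherent sheaves.
We also shorten the comparison of explicit Čech representatives for vector bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

A coherent analytic sheaf may have no global resolution by vector bundles.
Green \cite{Gre80} (see also \cite{TT86,Hos23}) resolved it instead on the Čech nerve, and obtained Chern classes by integrating curvature forms over simplices.
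Hosgood \cite{Hos20} proved two comparison results for this construction.
For a vector bundle, the $(k,k)$ term of the resulting cocycle is the trace of the $k$-th power of the Atiyah cocycle, up to skew-symmetrisation \cite[Theorem~5.5.1]{Hos20}.
The main result is that, for a coherent sheaf on a compact manifold, Green's classes in truncated de~Rham cohomology agree with those of any other construction \cite[Corollary~6.3.2]{Hos20}.

The proof of the latter is axiomatic.
Independence of the resolution and additivity on direct sums come from Green's arguments with twisting cochains.
One then proves functoriality and the Whitney formula, deduces the Riemann--Roch formula for immersions as in \cite[Proposition~3.1]{Gri12}, and applies Grivaux's uniqueness theorem \cite{Gri10}.
Bismut, Shen, and Wei \cite[\S9]{BSW21} also compare their classes with earlier ones by way of Riemann--Roch and this uniqueness theorem.

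\subsection{Purpose and overview}

This paper reproves both results:
\begin{enumerate}
\item the comparison of cocycles, by expanding two products (Theorem~\ref{thm:cocycle});
\item the comparison with any other theory of Chern classes, by one induction (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
\end{enumerate}

The second proof rests on one observation.
The local pieces of a Green resolution differ by acyclic summands, and these summands map to zero in the top cohomology sheaf.
So we can take the kernel of the map onto a quotient of that sheaf without disturbing the summands or their connections.
If the quotient is a vector bundle, on the manifold or on a smooth hypersurface, then the difference between the two Chern characters does not change.
After suitable blow-ups, these steps remove all the cohomology.
We never have to choose a second resolution, or to compare two of them.

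The geometric tools are borrowed.
D\'evissage after blowing up is the strategy of \cite{Gri10}.
Blowing up Fitting ideals from the top of a complex downwards is due to Hu and Li \cite{HL10}, and the resulting filtrations by vector bundles on divisors appear in \cite[\S4.5]{CMMP23}.
Our deformation is the deformation to the normal cone, used as in \cite[\S15.2]{Ful84} and \cite{Gri12}, with the Poincar\'e--Lelong formula used as in \cite{BGS88}.
What we add is that these operations can be performed on the resolution itself.
Beyond textbook material, we quote Green's resolution and Dupont's fibre integration, which define the classes, and Hironaka's theorem, which also underlies \cite{Gri10}.

Section~\ref{sec:prelim} fixes the setting.
Section~\ref{sec:green} constructs the classes and compares the cocycles.
Section~\ref{sec:main} proves the main result.

\section{Preliminaries}\label{sec:prelim}

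Manifolds are complex, connected, and paracompact.
Maps, vector bundles, and connections on them are holomorphic.
Covers are open and locally finite, but need not be Stein.
A map of bundles with connections is \textbf{horizontal} if it intertwines the connections.

\subsection{Truncated de~Rham cohomology}

Write $F^k$ for the complex of smooth forms, or of currents, whose components have type $(p,q)$ with $p\geqslant k$.
By the Dolbeault--Grothendieck lemma, both versions compute the hypercohomology of $\Omega_X^{\bullet\geqslant k}$.
Our classes lie in the commutative ring
\[
\mathsf{H}(X)=\bigoplus_k\mathbb{H}^{2k}\big(X,\Omega_X^{\bullet\geqslant k}\big).
\]
If $\pi\colon Y\to X$ is a map of compact manifolds and $e=\dim Y-\dim X$, then the push-forward of currents $\pi_*$ commutes with $\d$ and sends $F^{k+e}$ to $F^k$.

\begin{lemma}\label{lem:injective}
Let $X$ be compact, and let $\pi\colon Y\to X$ be a composite of blow-ups with smooth centres, or the projectivisation of a vector bundle.
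Then $\pi^*\colon\mathsf{H}(X)\to\mathsf{H}(Y)$ is injective.
\end{lemma}

\begin{proof}
There is a closed $(e,e)$-form $\xi$ on $Y$ with $\pi_*\xi=1$: take $1$ in the first case, and the $e$-th power of a Chern form of $\OO(1)$ in the second.
Then $a\mapsto\pi_*(\xi\wedge a)$ is a left inverse to $\pi^*$.
\end{proof}

\begin{theorem}[Hironaka; see {\cite[Theorem~1.10]{BM97}}]\label{thm:hironaka}
Let $\mathcal{I}$ be a non-zero coherent ideal on a compact manifold $X$.
There is a finite composite $Y\to X$ of blow-ups with smooth centres such that $\mathcal{I}\cdot\OO_Y=\OO_Y(-D_1-\dots-D_m)$, where $m\geqslant0$ and the $D_j$ are smooth hypersurfaces, not necessarily distinct.
\end{theorem}

\subsection{Theories of Chern classes}

For a line bundle $L$ with local frames satisfying $s_a=g_{ab}s_b$, let $c_1(L)\in\mathsf{H}(X)$ be the class of the Čech cocycle $(\d\log g_{ab})$.
As in \cite{Hos20}, we thus suppress the usual powers of $2\pi i$.
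For compact $X$, let $G(X)$ be the Grothendieck group of coherent sheaves, with derived pullback $f^![\F]=\sum_j(-1)^j[L_jf^*\F]$.

\begin{definition}\label{def:theory}
A \textbf{theory of Chern classes} is a family of additive maps $\ch'\colon G(X)\to\mathsf{H}(X)$, one for each compact manifold $X$, such that
\begin{enumerate}[(i)]
\item $\ch'(L)=\exp c_1(L)$ for every line bundle $L$;
\item $\ch'\circ f^!=f^*\circ\ch'$ for every map $f$ of compact manifolds.
\end{enumerate}
Its \textbf{total Chern class} is given by Newton's formula
\begin{equation}\label{eq:newton}
c'=\exp\sum_{k\geqslant1}(-1)^{k-1}(k-1)!\,\ch'_k.
\end{equation}
\end{definition}

\begin{remark}
In terms of $c'$, these conditions are the Whitney formula, the usual value on line bundles, and functoriality.
They are the conditions that define the ``other constructions'' in \cite[\S6.3]{Hos20}.
We assume nothing about push-forwards or tensor products.
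\end{remark}

\subsection{Fibre integration}

A \textbf{simplex} of a cover $(U_a)$ is a tuple $\alpha=(\alpha_0,\dots,\alpha_p)$ of indices, with repetitions allowed, and $U_\alpha=U_{\alpha_0}\cap\dots\cap U_{\alpha_p}$.
A \textbf{face} $\beta\leqslant\alpha$ is given by a non-empty set of positions in $\alpha$, and a \textbf{vertex} by a single position.
Let $\Delta^\alpha$ be the standard $p$-simplex, with barycentric coordinates $t_0,\dots,t_p$ and orientation $\d t_1\cdots\d t_p$.

A \textbf{simplicial form} $\eta$ is a family of smooth forms $\eta_\alpha$ on $U_\alpha\times\Delta^\alpha$ such that $\eta_\alpha$ and $\eta_\beta$ agree on $U_\alpha\times\Delta^\beta$ whenever $\beta\leqslant\alpha$.
It lies in $F^k$ if each of its terms contains at least $k$ differentials of holomorphic coordinates on $X$.
Its \textbf{fibre integral} is the Čech--de~Rham cochain $\int\eta=(\int_{\Delta^\alpha}\eta_\alpha)_\alpha$, where we move the $\d t_i$ to the left before integrating.

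Dupont's theorem \cite[Theorem~2.3]{Dup76} says that $\int$ is a quasi-isomorphism from simplicial forms to the total Čech complex of smooth forms.
The same holds for $F^k$, since Dupont's homotopies preserve the type along $X$ (see also \cite{Tam10}).
So a closed simplicial $2k$-form $\eta\in F^k$ has a class $[\int\eta]\in\mathsf{H}(X)$.
Fibre integration sends a global form on $X$ to itself, so $\eta$ is cohomologous in $F^k$ to any global form representing $[\int\eta]$.
In particular, $\eta\mapsto[\int\eta]$ is multiplicative.

\section{Characteristic classes of Green complexes}\label{sec:green}

\subsection{Green complexes}

The following variant of the notion in \cite{Hos23} keeps only what we need from Green's resolution.
We omit restrictions to open subsets from the notation.

\begin{definition}\label{def:green}
A \textbf{Green complex} $\E$ on $X$ consists of a cover, complexes $\E_\alpha$ of vector bundles on the $U_\alpha$, all in the same finite range of degrees, and functorial chain maps $\E_\beta\to\E_\alpha$ for $\beta\leqslant\alpha$.
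For each vertex $v\leqslant\alpha$, we are also given a decomposition of complexes
\[
\E_\alpha=\E_v\oplus Q_{\alpha,v},
\]
whose first summand is embedded by the face map, and connections on the terms of $Q_{\alpha,v}$, such that
\begin{enumerate}[(i)]
\item $Q_{\alpha,v}$ is acyclic and its differential is horizontal;
\item for $v\leqslant\beta\leqslant\alpha$, the face map embeds $Q_{\beta,v}$ horizontally as a complex of sub-bundles of $Q_{\alpha,v}$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:green}
A vector bundle is a Green complex in degree $0$, with every $Q_{\alpha,v}=0$.

For a coherent sheaf $\F$, \textbf{Green's resolution} (\cite[\S1.4]{Gre80}, \cite[\S2.4]{Hos23}) consists of compatible resolutions $\E_\alpha\to\F$ of bounded length, which we place in degrees $\leqslant0$, and splittings $\E_\alpha=\E_\beta\oplus Q_{\alpha,\beta}$.
Each $Q_{\alpha,\beta}$ is a direct sum of shifts of complexes $N\xrightarrow{\mathrm{id}}N$, with $N$ a term of some $\E_v$.
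For $\gamma\leqslant\beta\leqslant\alpha$ we have $Q_{\alpha,\gamma}=Q_{\beta,\gamma}\oplus Q_{\alpha,\beta}$, and the face map $\E_\gamma\oplus Q_{\beta,\gamma}\to\E_\gamma\oplus Q_{\alpha,\gamma}$ is the evident inclusion.
Green chooses a connection on each $N$ and uses it on every copy of $N$.
This makes $\E$ a Green complex.
\end{example}

The face maps of a Green complex are quasi-isomorphisms, so the cohomology sheaves of the $\E_\alpha$ glue to coherent sheaves $\HH^n(\E)$ on $X$.
For compact $X$, put
\[
[\E]=\sum_n(-1)^n[\HH^n(\E)]\in G(X).
\]

Green complexes pull back along refinements of the cover.
They also pull back along maps $f\colon Y\to X$, because a bounded acyclic complex of vector bundles is locally split.
If $X$ and $Y$ are compact, then
\begin{equation}\label{eq:pullback}
[f^*\E]=f^![\E].
\end{equation}
Indeed, the hyper-Tor spectral sequences $L_jf^*\HH^n(\E_\alpha)\Rightarrow\HH^{n-j}(f^*\E_\alpha)$ are functorial, so they glue to a bounded spectral sequence of coherent sheaves on $Y$.
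Taking its Euler characteristic gives \eqref{eq:pullback}.

\subsection{The barycentric connection}

Let $\E$ be a Green complex.
After refining the cover, choose connections on the terms of the complex $\E_a$ over each open set $U_a$.
For each vertex $v\leqslant\alpha$, we get a direct-sum connection $\nabla_v$ on $\E_\alpha=\E_v\oplus Q_{\alpha,v}$.

\begin{definition}
The \textbf{barycentric connection} on the pullback of $\E_\alpha$ to $U_\alpha\times\Delta^\alpha$ is $\nabla_\alpha=\sum_{v\leqslant\alpha}t_v\nabla_v$.
Write $\kappa$ for its curvature, and $\str$ for the alternating sum of the traces on the terms of a complex.
The \textbf{Chern character} of $\E$ is
\[
\ch(\E)=\sum_k\frac{1}{k!}\left[\int\str\kappa^k\right]\in\mathsf{H}(X).
\]
\end{definition}

The next lemma justifies this definition.
Both of its arguments are Green's, but here the complex is fixed, so no twisting cochains are involved.

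\begin{lemma}\label{lem:defined}
Each $\str\kappa^k$ is a closed simplicial form in $F^k$.
The class $\ch(\E)$ does not depend on the refinement or on the connections chosen on the $\E_a$, and $\ch(f^*\E)=f^*\ch(\E)$.
\end{lemma}

\begin{proof}
In a local frame, $\nabla_\alpha=\d+\sum t_va_v$, where the $a_v$ are matrices of holomorphic $1$-forms on $X$.
Thus $\kappa\in F^1$, and $\str\kappa^k\in F^k$ is closed by the Bianchi identity.

Over $U_\alpha\times\Delta^\beta$, only the $\nabla_v$ with $v\leqslant\beta$ contribute, so $\nabla_\alpha$ restricts to $\nabla_\beta$ on $\E_\beta$.
The quotient $\E_\alpha/\E_\beta\cong Q_{\alpha,v}/Q_{\beta,v}$ is acyclic, and its differential is horizontal for each of these $\nabla_v$, hence for $\nabla_\alpha$.
So $\kappa^k$ acts on the quotient as a form-valued chain endomorphism of a fibrewise exact complex, and has supertrace zero there.
This shows that $\str\kappa^k$ is simplicial.

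Given two choices of refinement and connections, the disjoint union of the two covers gives a third choice.
Its cocycle restricts to the other two, so all three have the same class.
For the last claim, pull back the chosen connections.
\end{proof}

\begin{remark}\label{rem:standard}
Put $\epsilon_k=(-1)^{k(k-1)/2}$.
The simplicial exponential Atiyah class of \cite{Hos20} is $\epsilon_k\kappa^k$, so the fibre integral of its supertrace represents $\epsilon_k\,k!\ch_k(\E)$.
Up to the same signs, the traces of the standard Atiyah classes of the term $\E^n$ are the components of $\det(1+\kappa|_{\E^n})$.
Combining the terms as the Whitney formula requires gives
\[
\prod_n\det(1+\kappa|_{\E^n})^{(-1)^n}
=\exp\sum_{k\geqslant1}\frac{(-1)^{k-1}}{k}\str\kappa^k.
\]
Let $c(\E)$ be the class of the fibre integral of this form.
By multiplicativity, $c(\E)$ is obtained from $\ch(\E)$ by Newton's formula \eqref{eq:newton}.
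It therefore suffices to compare Chern characters.
\end{remark}

\subsection{Explicit representatives for vector bundles}

Let $E$ be a vector bundle with local connections, and put $\omega_{ij}=\nabla_{\alpha_j}-\nabla_{\alpha_i}$ on $U_\alpha$.
The $k$-th exponential Atiyah class of $E$ is represented by $\omega_{01}\omega_{12}\cdots\omega_{k-1,k}$.
Write $\varsigma$ for \textbf{skew-symmetrisation}, the signed average over all permutations of $\alpha_0,\dots,\alpha_k$.

\begin{theorem}\label{thm:cocycle}
On any manifold, we have the equality of Čech $k$-cochains
\[
\varsigma\int_{\Delta^k}\epsilon_k\tr\kappa^k
=\varsigma\tr(\omega_{01}\omega_{12}\cdots\omega_{k-1,k}).
\]
\end{theorem}

\begin{proof}
Write $\nabla_{\alpha_i}=\d+a_i$ in one local frame, so that $\omega_{ij}=a_j-a_i$.
The part of $\kappa$ that involves the $\d t_i$ is $\sum_{i\geqslant1}\d t_i\wedge(a_i-a_0)$.
In its $k$-th power, moving the $\d t_i$ to the left contributes $\epsilon_k$, and $\int_{\Delta^k}\d t_1\cdots\d t_k=1/k!$.
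Hence $\int_{\Delta^k}\epsilon_k\kappa^k$ is the signed average, over permutations of $a_1,\dots,a_k$, of the first of the products
\[
A=(a_1-a_0)(a_2-a_0)\cdots(a_k-a_0),\qquad
B=(a_1-a_0)(a_2-a_1)\cdots(a_k-a_{k-1}).
\]
It remains to show that $\varsigma A=\varsigma B$.

Expand both products into words.
A word with a repeated letter omits two of $a_0,\dots,a_k$, so it is fixed by a transposition and killed by $\varsigma$.\footnote{This observation also enters the eigenspace argument of \cite{Hos20}.}
Apart from $w=a_1\cdots a_k$, the remaining terms are, for $1\leqslant j\leqslant k$,
\[
-a_1\cdots a_{j-1}a_0a_{j+1}\cdots a_k\ \text{ in }A,\qquad
(-1)^ja_0\cdots a_{j-1}a_{j+1}\cdots a_k\ \text{ in }B.
\]
Each is $\sgn(\sigma)\,\sigma(w)$, with $\sigma$ a transposition in the first case and a $(j+1)$-cycle in the second.
Thus $\varsigma A=(k+1)\,\varsigma w=\varsigma B$.
\end{proof}

\section{From vector bundles to coherent sheaves}\label{sec:main}

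From now on all manifolds are compact, and we fix a theory of Chern classes $\ch'$.
The \textbf{defect} of a Green complex is
\[
\delta(\E)=\ch(\E)-\ch'([\E]).
\]
It changes sign under a shift by one degree.
By \eqref{eq:pullback} and Lemma~\ref{lem:defined}, it commutes with pullback.
We will show that it is always zero.

\subsection{Elementary modifications}

\begin{definition}\label{def:kernel}
Let $\E$ be a Green complex in degrees $\leqslant0$, and let $\HH^0(\E)\to V$ be a surjection, where $V$ is a vector bundle on $X$ or on a smooth hypersurface of $X$.
The \textbf{elementary modification} $\E'=\Ker(\E\to V)$ is obtained by replacing each $\E^0_\alpha$ with $\Ker(\E_\alpha^0\to V)$.
\end{definition}

These kernels are locally free, since the stalks of $V$ have projective dimension at most one.
The bundle $Q_{\alpha,v}^0$ consists of boundaries, so it maps to zero in $V$.
Hence
\[
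\E'_\alpha=\E'_v\oplus Q_{\alpha,v},
\]
and $\E'$ is a Green complex \emph{with the same complements and the same connections on them}.
We have $\HH^0(\E')=\Ker(\HH^0(\E)\to V)$, and the other cohomology sheaves are unchanged.
In particular, $[\E]=[\E']+[V]$.

\begin{lemma}\label{lem:bundle}
If $V$ is a vector bundle on $X$, then $\delta(\E')=\delta(\E)$.
\end{lemma}

\begin{proof}
Refine the cover so that $\E^0_a\cong(\E'_a)^0\oplus V$ on each $U_a$, and choose direct-sum connections.
Each $\nabla_v$ then preserves $\E'_\alpha$ and induces the chosen connection on the quotient $V$.
So the barycentric curvature is block triangular, with those of $\E'$ and $V$ on the diagonal.
This gives
\begin{equation}\label{eq:additive}
\delta(\E)=\delta(\E')+\delta(V).
\end{equation}

We show that $\delta(V)=0$ by induction on the rank.
For a line bundle $L$, choose the connections that make the local frames flat.
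Then $\kappa=\sum_{i\geqslant1}\d t_i\wedge\d\log g_{\alpha_0\alpha_i}$, so $[\int\kappa]=c_1(L)$, and multiplicativity gives $\ch(L)=\exp c_1(L)=\ch'(L)$.
In higher rank, the pullback of $V$ to its projectivisation has a line bundle quotient, and we conclude by \eqref{eq:additive} and Lemma~\ref{lem:injective}.
\end{proof}

\begin{lemma}\label{lem:divisor}
If $V$ is a vector bundle on a smooth hypersurface $D\subset X$, then $\delta(\E')=\delta(\E)$.
\end{lemma}

\begin{proof}
Let $M$ be the blow-up of $X\times\mathbb{P}^1$ along $D\times\{0\}$, with exceptional divisor $P$ and projections $q\colon M\to X$ and $z\colon M\to\mathbb{P}^1$.
Let $X_0$, $X_\infty$, and $\widetilde{D}$ be the strict transforms of $X\times\{0\}$, $X\times\{\infty\}$, and $D\times\mathbb{P}^1$.
The map $q$ identifies $X_0$ and $X_\infty$ with $X$, and sends $P$ and $\widetilde{D}$ to $D$.
The smooth hypersurface $\widetilde{D}$ misses $X_0$, meets $X_\infty$ transversally in $D$, and meets $P$ transversally in a hypersurface $S\subset P$.

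Form the elementary modification
\[
\widetilde{\E}=\Ker\big(q^*\E\to(q^*V)|_{\widetilde{D}}\big).
\]
By transversality, taking this kernel commutes with restriction to $X_0$, $X_\infty$, and $P$.
Writing $W$ for the vector bundle $(q^*V)|_P$ on $P$, we find
\[
\widetilde{\E}|_{X_0}=\E,\qquad
\widetilde{\E}|_{X_\infty}=\E',\qquad
\widetilde{\E}|_P=\Ker\big(q^*\E|_P\to W|_S\big).
\]
Thus $\widetilde{\E}|_P$ is the preimage of $W(-S)$ under the surjection $q^*\E|_P\to W$, and
\[
\Ker\big(\widetilde{\E}|_P\to W(-S)\big)=\Ker\big(q^*\E|_P\to W\big).
\]
Applying Lemma~\ref{lem:bundle} to both sides gives $\delta(\widetilde{\E}|_P)=\delta(q^*\E|_P)$.
So the class $\delta(\widetilde{\E})-\delta(q^*\E)\in\mathsf{H}(M)$ restricts to zero on $P$ and on $X_0$, and to $\delta(\E')-\delta(\E)$ on $X_\infty$.

Represent its component of degree $2k$ by a closed smooth form $a\in F^k$.
The $(1,0)$-form $\theta=\frac{1}{2\pi i}\frac{\d z}{z}$ is locally integrable on $M$, and the Poincar\'e--Lelong formula reads $\d\theta=[P]+[X_0]-[X_\infty]$.
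Hence, as currents on $X$,
\[
a|_{X_\infty}=(q|_P)_*(a|_P)+a|_{X_0}-\d\,q_*(\theta\wedge a).
\]
The first two terms on the right are exact in $F^k$, by the previous paragraph and because $\dim P=\dim X$.
So is the third, because $\theta\wedge a\in F^{k+1}$ and $\dim M=\dim X+1$.
Thus $\delta(\E')-\delta(\E)=0$.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Every Green complex $\E$ on a compact manifold satisfies $\ch(\E)=\ch'([\E])$.
\end{theorem}

\begin{proof}
After a shift, $\E$ lies in degrees $-\ell<n\leqslant0$ for some $\ell\geqslant0$.
By compactness, there is an $r$ such that every stalk of $\HH^0(\E)$ can be generated by $r$ elements.
We prove that $\delta(\E)=0$ by lexicographic induction on $(\ell,r)$, for all compact manifolds at once.
If $\ell=0$ then $\E=0$, so let $\ell>0$.

\emph{Suppose that $r=0$.}
The last differentials $\E^{-1}_\alpha\to\E^0_\alpha$ are then surjective.
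Replace the term of degree $-1$ by the kernel of the last differential, and the term of degree $0$ by zero, in every $\E_\alpha$ and $Q_{\alpha,v}$.
With the restricted connections, this is a shorter Green complex $\E''$, and $[\E'']=[\E]$.
Refine the cover so that $\E^{-1}_a\cong(\E''_a)^{-1}\oplus\E^0_a$, and give $\E_a^{-1}$ the direct sum of the connections chosen on $(\E''_a)^{-1}$ and $\E_a^0$.
The maps in
\[
0\to(\E''_\alpha)^{-1}\to\E^{-1}_\alpha\to\E^0_\alpha\to0
\]
are then horizontal for every $\nabla_v$, and hence for $\nabla_\alpha$.
So $\E$ and $\E''$ have the same forms $\str\kappa^k$, and $\delta(\E)=\delta(\E'')=0$ by induction.

\emph{Suppose that $r>0$.}
Locally, $\HH^0(\E)=\Coker(\varphi\colon\OO^s\to\OO^r)$.
The entries of $\varphi$ generate the $(r-1)$-th Fitting ideal $\mathcal{I}$ of $\HH^0(\E)$, which does not depend on the presentation and so is globally defined.
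If $\mathcal{I}=0$, then $\HH^0(\E)$ is a vector bundle, and Lemma~\ref{lem:bundle} with $V=\HH^0(\E)$ reduces us to the case $r=0$.
Otherwise we pull back along the map of Theorem~\ref{thm:hironaka}.
This keeps $\ell$ and $r$, and replaces $\varphi$ by its pullback.
By Lemma~\ref{lem:injective}, we may therefore assume that
\[
\mathcal{I}=\OO(-D_1-\dots-D_m)
\]
with each $D_j$ a smooth hypersurface.

If $m>0$, then $\varphi=h\varphi'$, where $h$ is a local equation of $D_m$.
So $V=\HH^0(\E)|_{D_m}$ is a vector bundle of rank $r$ on $D_m$.
By Lemma~\ref{lem:divisor}, we may replace $\E$ by $\E'=\Ker(\E\to V)$.
Locally,
\[
\HH^0(\E')=h\OO^r\big/h\varphi'(\OO^s)\cong\Coker\varphi',
\]
so this step keeps $\ell$ and $r$, and deletes $D_m$ from the list.
After $m$ steps we have $\mathcal{I}=\OO$.
Near each point, the presentation matrix now has an invertible entry, so $r-1$ generators suffice, and the induction hypothesis applies.
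\end{proof}

\begin{corollary}\label{cor:main}
Let $\F$ be a coherent sheaf on a compact complex manifold $X$.
For every Green resolution $\E$ of $\F$, every choice of local connections, and every theory of Chern classes, we have
\[
\ch(\E)=\ch'(\F)\qquad\text{and}\qquad c(\E)=c'(\F)
\]
in $\bigoplus_k\mathbb{H}^{2k}(X,\Omega_X^{\bullet\geqslant k})$.
\end{corollary}

\begin{proof}
By Example~\ref{ex:green}, $\E$ is a Green complex with $[\E]=[\F]$.
Apply Theorem~\ref{thm:main} and Remark~\ref{rem:standard}.
\end{proof}

\begin{remark}
The same proof identifies the images of Green's classes in de~Rham or Hodge cohomology with the classes of any theory valued there.
In Lemmas~\ref{lem:injective} and~\ref{lem:divisor}, replace $F^k$ by the complex of all forms or by $F^k/F^{k+1}$, respectively.
\end{remark}

\begin{remark}
Corollary~\ref{cor:main} shows that any two theories of Chern classes coincide.
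One such theory is the image in $\mathsf{H}(X)$ of Grivaux's classes in Deligne cohomology \cite[Theorem~1.1]{Gri10}.
So, on compact manifolds, independence of the resolution and the Whitney formula for Green's classes are consequences of the comparison.
\end{remark}

\end{document}
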